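# Strong-field gravitational waves of arbitrary polarization from null curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cropp and Visser describe a vacuum plane wave in Rosen form by a walk in the hyperbolic plane and an envelope. The envelope must be found from a differential equation, and the construction ends at its first zero. We remove both limitations in (3+1) dimensions. Every vacuum plane wave, continued through all its caustics, corresponds to a null curve in an auxiliary Minkowski space. Between caustics this is a Euclidean space curve with its arclength, and its curvature gives the amplitude of the wave. The retarded time and the polarization walk are algebraic functions of the curve, and one quadrature supplies the overall scale. We prove, in every dimension, that a quadrature is unavoidable. The correspondence reveals a hidden $SO(4,2)$ symmetry. It also shows that geodesically complete pulses with an algebraic polarization walk are dense among all vacuum plane waves.

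## 1. Brinkmann form

With a complex transverse coordinate $\zeta$ and amplitude $h=H_++iH_\times$, a vacuum plane wave has the metric [1]

$$
ds^2=-2\,du\,dv+\mathrm{Re}\big(\overline{h(u)}\,\zeta^2\big)\,du^2+|d\zeta|^2 . \tag{1}
$$

It is geodesically complete when $h$ is smooth on the whole real line. The transverse geodesic equation is

$$
\zeta''=h\,\bar\zeta , \tag{2}
$$

where a prime means $d/du$. Call two solutions, independent over $\mathbb R$, a *Lagrangian pair* if the conserved quantity $\mathrm{Re}(\bar\zeta_1\zeta_2'-\bar\zeta_2\zeta_1')$ vanishes.

These pairs form a seven-dimensional manifold. For fixed $u$, the condition $\zeta_1(u)=0$ has codimension two in it. Hence for almost every pair $\zeta_1$ never vanishes, and we can write

$$
\zeta_1=z,\qquad \zeta_2=z\tau,\qquad \tau=a+ib .
$$

## 2. Rosen form

Substituting $\zeta=z(x+\tau y)$ and $v\to v+\frac12\mathrm{Re}(\bar\zeta\,\partial_u\zeta)$ in (1) gives

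$$
ds^2=-2\,du\,dv+|z|^2\,|dx+\tau\,dy|^2 . \tag{3}
$$

Every vacuum Rosen metric arises in this way [1, 2]. The zeros of $b$ are the caustics. In the language of Cropp and Visser [3, 4], $\tau$ is the polarization walk, $dL=|d\tau|/|b|$ is hyperbolic length, $S=|z|\,|b|^{1/2}$ is the envelope, and

$$
R_{uu}=-\frac12\left\{4\,\frac{S''}{S}+(L')^2\right\}. \tag{4}
$$

Their algorithm prescribes the walk and solves $R_{uu}=0$ for $S$. One can instead use $S$ as a coordinate, as Bondi, Pirani and Robinson did [5]. Recovering $u$ then takes two quadratures, and the method fails where $S'=0$. One can also integrate a square root, as in [3, 4] for linear polarization, but the free data must then obey a differential inequality. None of these methods crosses a caustic.

Holland and Sparling [2] characterize the removable singularities of Rosen metrics, and construct waves for walks made of geodesic arcs and horocycles. Particular solvable complete pulses were found by Andrzejewski and Prencel [6]. Our aim is an explicit construction of all waves, with their caustics included.

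Put $m=z'/z=m_1+im_2$. Any nowhere vanishing $z$ solves (2) with $h=(m'+m^2)z/\bar z$. The Lagrangian condition is $a'=2bm_2$, and $z\tau$ solves (2) exactly when

$$
\tau''+2m\tau'=-2ib\,(m'+m^2).
$$

The real part of this equation follows from $a'=2bm_2$. The imaginary part then reduces to $(b'+2bm_1)'=-2b|m|^2$. The whole problem is therefore the system

$$
a'=2b\,m_2,\qquad b'+U=-2b\,m_1,\qquad U'=2b\,|m|^2 , \tag{5}
$$

in which the second equation defines $U$. Away from caustics, $U=-2bS'/S$. The zeros of $b$ are simple: if $b=b'=0$ at $u_0$, then $\zeta_2-a(u_0)\zeta_1$ vanishes there together with its derivative.

This notation also shows how the algorithm of [3, 4] typically ends. With $q=i\tau'/2b$ we have $m=S'/S+q$, so

$$
|h|=\big|q'+q^2-|q|^2+2qS'/S\big| .
$$

If $S$ reaches zero while the walk is moving smoothly inside the hyperbolic plane, $h$ diverges. This happens for their circularly polarized wave.

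## 3. Linear polarization

First take $a=m_2=0$. Supplement $U$ by

$$
W=b+uU,\qquad V=2ub+u^2U , \tag{6}
$$

so that

$$
W^2-UV=b^2,\qquad V-2uW+u^2U=0 . \tag{7}
$$

Both $b$ and $u$ can thus be recovered algebraically from $(U,V,W)$. Equations (5) become

$$
U'=2b\,m^2,\qquad W'=-2b\,m(1-um),\qquad V'=2b\,(1-um)^2 .
$$

Hence $dW^2=dU\,dV$, and we have a null curve in (2+1)-dimensional Minkowski space.

Such curves have a classical representation going back to Euler [7]. Where $\omega=dW/dU=u-1/m$ is a good parameter, set $f=\frac12(V-2\omega W+\omega^2U)$. Then $f_\omega=\omega U-W$ and $f_{\omega\omega}=U$, which gives

$$
b^2=f_\omega^2-2ff_{\omega\omega},\qquad u=\omega-\frac{f_\omega+b}{f_{\omega\omega}},\qquad z=\exp\int\frac{du}{u-\omega}. \tag{8}
$$

The transverse metric is $z^2(dx^2+b^2dy^2)$. The next section shows that the argument can be reversed, so that $f(\omega)$ is a free function.

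## 4. Arbitrary polarization

The second polarization adds one dimension. Keep (6), and introduce

$$
X=(U,V,W,a),\qquad \eta=-dU\,dV+dW^2+da^2,\qquad F=W^2-UV .
$$

Equations (5) are equivalent to $X'=b\,\ell$, where

$$
\ell_U=2|m|^2,\qquad \ell_V=2|1-um|^2,\qquad \ell_W+i\ell_a=-2\bar m\,(1-um). \tag{9}
$$

The vector $\ell$ is null. It satisfies $\eta(k,\ell)=-1$, where $k(u)=(1,u^2,u,0)$ is also null. We set $k(\infty)=(0,1,0,0)$.

Conversely, take a point with $(U,V,W)\ne0$ and a root $b$ of $b^2=F$. Define $u\in\mathbb R\cup\{\infty\}$ by

$$
u=\frac{W-b}{U}=\frac{V}{W+b}. \tag{10}
$$

At least one quotient is not $0/0$, so $u$ is a smooth map to the projective line. Where $u$ is finite, (6) and (7) hold.

Call a smooth curve $(X(t),b(t))$ *admissible* if:

1. $b^2=F$, $(U,V,W)\neq0$, and the zeros of $b$ are simple;
2. $\dot X=b\,\ell$, with $\ell$ a smooth, nowhere vanishing null vector;
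3. $\ell$ is nowhere parallel to $k(u)$.

Thus $X$ is a null curve whose cusps are its points on the cone $F=0$. The curve obtained above from a wave is admissible, since at a zero of $b$ we have $U=-b'\ne0$.

Now start with an admissible curve on which $u$ is finite. Differentiating the second equation of (7) gives

$$
2b\,\dot u=\dot V-2u\dot W+u^2\dot U=-2b\,\eta(k,\ell).
$$

Hence $\dot u=-\eta(k,\ell)$, and by continuity this also holds where $b=0$. Null vectors are orthogonal only when they are parallel, so $\dot u\neq0$. We may therefore use $u$ as the parameter, and then $\eta(k,\ell)=-1$.

Every null vector with this normalization has the form (9). To see this, put

$$
\omega=\frac{\ell_W+i\ell_a}{\ell_U}.
$$

Nullity gives $\ell_V=|\omega|^2\ell_U$, and the normalization gives $\ell_U|u-\omega|^2=2$. So (9) holds with $m=1/(u-\omega)$. If $\ell_U=0$ it holds with $m=0$. The function $m$ is smooth, because $2m_1=u\ell_U-\ell_W$ and $2m_2=\ell_a$. We have recovered (5), and with it a wave. Finally, $m'+m^2=m^2\omega'$. This proves the following.

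**Result 1.** *Admissible curves with finite $u$, up to reparametrization, correspond one-to-one to vacuum plane waves with a Lagrangian pair $(z,z\tau)$, $z\neq0$, up to a constant complex factor in $z$. The retarded time is (10), and*

$$
\tau=a+ib,\qquad z=\exp\int\frac{du}{u-\omega},\qquad h=\frac{\omega'}{(u-\omega)^2}\,\frac{z}{\bar z}. \tag{11}
$$

*Every vacuum plane wave is obtained on its entire range of $u$, however many caustics it has.*

Where $\omega=\infty$, the last formula is read as $h=(m'+m^2)z/\bar z$. The same integral gives both the Rosen scale $|z|$ and the rotation to the Brinkmann frame.

### Euclidean curves

Write $U=T+r_1$, $V=T-r_1$, $W=r_2$, $a=r_3$. Between caustics, condition 2 says only that $T$ is arclength along the Euclidean curve $\mathbf r$. From (6),

$$
b^2=r_1^2+r_2^2-T^2,\qquad u=\tan\frac\phi2,\qquad e^{i\phi}=\frac{r_1+ir_2}{T+ib}. \tag{12}
$$

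Any unit-speed curve therefore gives a wave, as long as $r_1^2+r_2^2>T^2$ and its tangent avoids the one direction $(\cos\phi,\sin\phi,0)$.

The variable $\omega$ is the stereographic coordinate of the unit tangent. So the curvature $\kappa$ of the curve satisfies $\kappa|dT|=2|d\omega|/(1+|\omega|^2)$. From (9), $T'=b|m|^2(1+|\omega|^2)$. Combining these with (11) gives

$$
|h|=\frac{\kappa}{2|b|}\left(\frac{dT}{du}\right)^2 . \tag{13}
$$

Flat regions of spacetime are exactly the straight parts of the curve.

### Removing the arclength integral

Even the arclength can be obtained without integration, by the classical method of Serret and Darboux [7]. Choose a null vector $n(t)$ with $n,\dot n,\ddot n,\dddot n$ independent. Let $\nu(t)$ be the covector with

$$
\nu(n)=\nu(\dot n)=\nu(\ddot n)=0,\qquad \nu(\dddot n)=1 .
$$

Differentiation shows that $\nu^{(i)}(n^{(j)})$ vanishes for $i+j<3$ and equals $(-1)^i$ for $i+j=3$. So $\nu,\dot\nu,\ddot\nu,\dddot\nu$ form a basis, and the first three have common kernel $\mathbb Rn$.

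For any function $f(t)$, define $X$ by the four linear equations

$$
\nu^{(i)}(X)=f^{(i)},\qquad i=0,1,2,3 . \tag{14}
$$

Differentiating the first three gives $\dot X\parallel n$. Conversely, every curve with $\dot X\parallel n$ satisfies (14) with $f=\nu(X)$.

There are two degenerate cases. If $\dot n\parallel n$ on an interval, the curve is straight there. Otherwise $n,\dot n,\ddot n$ span a timelike three-space, since their Gram determinant is $-\eta(\dot n,\dot n)^3<0$. If $\dddot n$ stays in this space on an interval, the space is constant. The curve is then a Poincaré image of one of the curves of section 3.

Thus, on an open dense part of any wave, $u$, $\tau$, $S'/S$ and $|h|$ are given by free functions and their derivatives, with no integration at all.

### Hidden symmetry

For a Rosen metric that need not be vacuum, put $p=S'/S$ and $U=-2bp$. From (6),

$$
\eta=da^2+(db+U\,du)^2-2b\,dU\,du=b^2\left\{4\,(dp\,du+p^2du^2)+dL^2\right\}. \tag{15}
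$$

The braces contain the product of two-dimensional de Sitter space with the hyperbolic plane, both of unit radius. The well-known conformal flatness of this product is what makes the construction work. Comparison with (4) gives

$$
R_{uu}=-\frac{\eta(X',X')}{2b^2}.
$$

The null energy condition therefore says that $X$ is a causal curve.

A local transformation of $(u,p,\tau)$ takes vacuum solutions to vacuum solutions exactly when it preserves the null cones of $\eta$. Liouville's theorem on conformal maps then gives the following.

**Result 2.** *The point symmetries of the vacuum equation, in the variables $(u,S'/S,\tau)$, form the fifteen-dimensional conformal algebra $\mathfrak{so}(4,2)$.*

These symmetries preserve causal curves and null geodesics, so they preserve the null energy condition and flat regions. Six of them are the evident Möbius transformations of $u$ and of $\tau$. The other nine mix retarded time with polarization. Conformal symmetries of a field space are also used in minisuperspace models [8], where the dynamics selects null geodesics. Here general null curves are solutions.

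## 5. Complete pulses

When a curve leaves the region $F>0$ transversally, the wave acquires a smooth caustic rather than a singularity. This allows us to build complete spacetimes from finite arcs.

Let $X(t)$, $t_-\le t\le t_+$, be smooth with $\dot X=\rho\,n$. Here $n$ is a nonzero null vector, and $\rho$ has finitely many zeros $t_j$, all simple and interior. There may be none. Put $X_\perp=(U,V,W,0)$ and $G=\eta(X_\perp,n)$, so that $\dot F=2\rho G$. Assume:

- **(a)** $F$ vanishes at $t_\pm$ and at each $t_j$, and is positive elsewhere.
- **(b)** $G\ne0$ at the zeros of $F$, and $G$ and $n_a$ never vanish together.

Then $F$ has double zeros at the $t_j$ and simple zeros at $t_\pm$. On the open interval it has two smooth square roots $\pm b(t)$, which change sign at each $t_j$, with $\rho/b$ smooth and nonzero. Near $t_\pm$ we can use $b$ itself as the parameter, and $dX/db=b\,n/G$. The two branches therefore join into a smooth closed curve $C$ satisfying conditions 1 and 2.

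Condition 3 also holds. By (7), $\eta(X_\perp,k(u))=0$. So $n\parallel k(u)$ would force $G=n_a=0$, contrary to (b).

It follows that $u$ is a local diffeomorphism from $C$ to the projective line. Near $u=\infty$ this is seen by using the symmetry $(U,V,b,u)\to(V,U,-b,1/u)$. Since $C$ is compact, the map is a covering. Each arc between consecutive points with $u=\infty$ therefore gives, by Result 1, a smooth wave defined for all real $u$.

At the ends of such an arc, condition 3 says that $\ell_U\neq0$. So $\omega$ is a finite smooth function of $1/u$ there, and (11) gives $h=O(u^{-4})$. We have obtained a geodesically complete pulse.

Suppose now that $\rho$ is a real polynomial and

$$
n_U=|\pi_0|^2,\qquad n_V=|\pi_1|^2,\qquad n_W+in_a=\bar\pi_0\pi_1 , \tag{16}
$$

with $\pi=(\pi_0,\pi_1)$ a pair of complex polynomials. This is the usual representation of Pythagorean-hodograph curves [9]. Then $X$ is polynomial, and $u,\tau,m$ are rational functions of $t$ and $\sqrt{F(t)}$. The pulse is real analytic, $\tau$ and $m$ are algebraic functions of $u$, and $\ln z$ is a single hyperelliptic integral.

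We show in three steps that these pulses approximate every wave.

**Choosing the curve.** Let $h$ be smooth on a compact interval $I$. Extend it smoothly, with support inside a larger interval $(A,B)$.

At a fixed $u$ we can use $(z,m,a,b,b')$ as coordinates on the Lagrangian pairs with $z(u)\ne0$. The conditions $m_2=b'=0$ have codimension two. So we can choose a pair such that, on $[A,B]$, $z$ never vanishes and $m_2$ and $b'$ have no common zero. We can also arrange that $bm_2\neq0$ at $A$ and $B$.

The corresponding curve has $\ell_a=2m_2$. It also has $\eta(X_\perp,\ell)=b'$, as one sees by differentiating $F=b^2$. It therefore satisfies (b).

Near $A$ and $B$ the curve is straight, with $n_a\neq0$. Prolong these two straight pieces. Along each, $F$ is quadratic in an affine parameter, with leading coefficient $-n_a^2<0$, so it reaches a simple zero. We now have a curve satisfying (a) and (b), parametrized so that $t=u$ on $[A,B]$. Write its velocity as $\rho\,n$, with $\rho=\pm\prod_j(t-t_j)$ and $n$ of the form (16) for a smooth, nowhere vanishing $\pi$.

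**Keeping the cusps on the cone.** Fix $\rho$ and $X(t_-)$, and regard the numbers $F(t_j)$ as functionals of $\pi$. Consider the variation $\delta\pi=\chi_j\pi$, where $\chi_j\ge0$ is a narrow bump just to the left of $t_j$. It leaves $F(t_i)$ unchanged for $i<j$, while

$$
\delta F(t_j)=4\int\chi_j\,\rho\;\eta\big(X_\perp(t_j),n(t)\big)\,dt\neq0,
$$

because $G(t_j)\ne0$. The Jacobian for these variations is triangular and invertible. It stays invertible when the $\chi_j\pi$ are replaced by sufficiently close polynomials $\varpi_j$.

Approximate $\pi$ by polynomials, with all derivatives, on a slightly larger interval. By the implicit function theorem we can add multiples of the $\varpi_j$, with coefficients tending to zero, so that every $F(t_j)$ is exactly zero.

**Passing to the limit.** For these polynomial curves $F$ still has a double zero at each $t_j$, and $F/\rho^2$ converges with all derivatives. So (a) and (b) hold eventually, with slightly displaced end points. On $[A,B]$ the functions $b$, $u$ and $m$ converge with all derivatives. After normalizing $z$ at one point, the Rosen metrics and the amplitudes converge on $I$. This proves the following.

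**Result 3.** *Any smooth vacuum amplitude $h$ on a compact interval is a limit, with all derivatives, of amplitudes of real-analytic, geodesically complete pulses with the following properties. Each decays as $O(u^{-4})$, and each has a Rosen form in which $\tau$ and $z'/z$ are algebraic functions of $u$.*

## 6. Helical polarization

An elementary example comes from the helix

$$
r_1+ir_2=i\,e^{i\epsilon T},\qquad r_3=cT,\qquad c=\sqrt{1-\epsilon^2},\qquad 0<\epsilon<1 .
$$

Here $F=1-T^2$, and (a) and (b) hold. Parametrize the closed curve $C$ by $T=\sin\theta$, $b=\cos\theta$. Then (12) gives $\phi=\theta+\epsilon\sin\theta$.

For any curve, (5) and (6) imply

$$
d\ln z=\frac{i\,d\tau-U\,du}{2b}=d\ln\sqrt{1+u^2}+\frac{i\,d\tau-T\,d\phi}{2b}.
$$

For the helix the last term is $\frac12(ic-\epsilon\sin\theta)\,d\theta$. So $z=\sqrt{1+u^2}\,e^{(\epsilon\cos\theta+ic\theta)/2}$, and the wave is

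$$
\begin{aligned}
ds^2&=-2\,du\,dv+(1+u^2)\,e^{\epsilon\cos\theta}\left\{(dx+c\sin\theta\,dy)^2+\cos^2\theta\,dy^2\right\},\\
u&=\tan\tfrac12(\theta+\epsilon\sin\theta),\qquad -\pi<\theta<\pi .
\end{aligned} \tag{17}
$$

Its Brinkmann amplitude $h=z''/\bar z$ is

$$
h=\frac{2\epsilon^2\cos\theta\;(\epsilon+\cos\theta-ic\sin\theta)\;e^{ic\theta}}{(1+\epsilon\cos\theta)^3\,(1+u^2)^2}. \tag{18}
$$

Since $|\epsilon+\cos\theta-ic\sin\theta|=1+\epsilon\cos\theta$, this agrees with (13) for $\kappa=\epsilon^2$. The amplitude is smooth everywhere, including at the two caustics $\theta=\pm\pi/2$. Its phase changes at the rate

$$
\frac{d\arg h}{d\theta}=\frac{c\,\epsilon\cos\theta}{1+\epsilon\cos\theta},
$$

so the wave is not linearly polarized.

As a null curve, the helix is obtained from a circle in the plane $r_3=0$ by a Lorentz boost of velocity $c$ along $r_3$. The circle gives a linearly polarized wave. A hidden symmetry has thus turned one polarization into two.

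## 7. Higher dimensions and the last integral

In $d_\perp\geq2$ transverse dimensions, write $g_{AB}=S^2\hat g_{AB}$ with $\det\hat g=1$, as in [3, 4]. Then

$$
R_{uu}=-\frac{d_\perp}{4}\left\{4\,\frac{S''}{S}+(L')^2\right\},\qquad dL^2=\|d\hat g\|^2=\frac1{d_\perp}\mathrm{tr}\big(\hat g^{-1}d\hat g\,\hat g^{-1}d\hat g\big). \tag{19}
$$

The trace term in $R_{uu}$ has coefficient $1/4$, as agreement with (4) requires; it is printed as $1/2$ in [3, 4].

Let $\Gamma(L)$ be any unit-speed walk in the unit-determinant positive matrices, and let $(u,S,b)$, $b>0$, be a linearly polarized solution from section 3. By (19), $g=S^2\,\Gamma(\ln b)$ is vacuum. Every wave with $\hat g'\ne0$ has this form, as one sees by taking $b=e^L$. So the envelope equation need not be solved in any dimension.

It remains to ask whether a better choice of free functions could eliminate the integral for the envelope as well. We show that it cannot. The argument follows the method of Hilbert and Cartan [10], and its first step is the ruled-manifold criterion of control theory [11].

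Suppose that $u$, $S>0$ and $\hat g$ are smooth functions of a parameter $t$, of free functions $f_1(t),\dots,f_M(t)$, and of finitely many derivatives of these, on some open set of values. Let $D$ be the total $t$-derivative. Assume that $Du\neq0$ and that every choice of the $f_i$ gives a vacuum metric. Call this an *integration-free family*. The quantities $S'=DS/Du$, $S''$ and $\hat g'$ are functions of the same kind.

Work near a generic point. If $(u,S,S',\hat g)$ depend only on $t$, the family contains a single wave. Otherwise let $N$ be the highest order of derivative on which they depend. The vacuum equation is

$$
\frac4S\,Du\,DS'+\|D\hat g\|^2=0 . \tag{20}
$$

The vector $(Du,DS',D\hat g)$ is an affine function of the variables $f_i^{(N+1)}$. Equation (20) says that it lies on the null cone of a Lorentzian form that does not involve those variables. An affine subspace of such a cone lies in a single generator. Hence $S''$ and $\hat g'$ have order at most $N$. Together with $DS=S'Du$, this also gives

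$$
\frac{\partial(S,S',\hat g)}{\partial f_i^{(N)}}=(S',S'',\hat g')\,\frac{\partial u}{\partial f_i^{(N)}} .
$$

By the definition of $N$, some $\partial u/\partial f_i^{(N)}$ is nonzero. So $Du$ really depends on a derivative of order $N+1$.

Now fix any one of the free functions $f$, write $\partial_j=\partial/\partial f^{(j)}$, and put

$$
\alpha_j=\partial_jS-S'\partial_ju,\qquad \beta_j=\partial_jS'-S''\partial_ju .
$$

All of these have order at most $N$, and $\alpha_N=0$. Apply $\partial_j$ to $DS=S'Du$, using $\partial_jD=D\partial_j+\partial_{j-1}$. The result is

$$
\alpha_{j-1}=\beta_j\,Du-D\alpha_j . \tag{21}
$$

If $\alpha_j$ vanishes identically, then $\alpha_{j-1}=\beta_jDu$. Only the factor $Du$ contains derivatives of order $N+1$, so $\beta_j=\alpha_{j-1}=0$. By induction all the $\alpha_j$ vanish.

The identity $DS=S'Du$ now also gives $\partial_tS=S'\partial_tu$. Thus $dS=S'\,du$ in all the variables, and $S$ is locally a function of $u$ alone. This proves the following.

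**Result 4.** *In any dimension, near each point of an open dense set, all members of an integration-free family of vacuum Rosen waves have the same envelope $S(u)$.*

By (19), every positive function with $S''<0$ is the envelope of some wave. So no integration-free formula gives the general Rosen wave, whatever the number of free functions and the order of their derivatives. In (3+1) dimensions, equations (10), (11) and (14) give it with exactly one quadrature, which is therefore optimal.

## 8. Discussion

In (3+1) dimensions, the hyperbolic walk and the envelope equation of [3, 4] can be replaced by a single null curve in flat space. The polarization walk, the retarded time and the expansion are read off algebraically, caustics appear as cusps, and one unavoidable integral fixes the scale. The same calculation applies along each generator of a null hypersurface in any four-dimensional vacuum spacetime, because the vanishing of (4) is the Raychaudhuri constraint there.

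The construction has two limits. It produces $h$ from the curve, and does not integrate (2) for an arbitrary prescribed $h$; Result 3 does so only up to approximation. Also, for $d_\perp>2$ the space of unit-determinant positive matrices does not have constant curvature, so the analogue of (15) is not conformally flat. We have not determined whether one can then still obtain $u$, $S'/S$ and $\hat g$ without integration.
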